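\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Hall Voltage Fluctuations from a Drifting Internal Magnetic Field:\\
a van der Pauw Law for Gauge Field Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fluctuating internal gauge field produces noise in the Hall voltage of a current-carrying sample.
We show that the current also carries the gauge flux along with it, and we solve the resulting hydrodynamic problem to all orders in the current.
If the flux is conserved, the low frequency noise of every simply connected sample with small contacts is one explicit function of the current and the dc offset voltage.
At large current the noise is linear in the current, with a slope independent of shape, size, frequency and instanton rate.
The instanton rate follows, without fitting, from the noise of two samples of the same shape.
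\end{abstract}
\maketitle

Gauge theories of doped Mott insulators predict a strongly fluctuating internal magnetic field \cite{BA,IL}, but this field has proved difficult to observe.
Ioffe, Lesovik and Millis (ILM) \cite{ILM} proposed to detect it through the noise it produces in the Hall voltage when a current $I$ flows in zero applied field.
They considered a straight bar, took the internal field to have its equilibrium dynamics, and found a noise proportional to $I^2$.
They calculated the spectrum for large bars, where the flux relaxes by instantons, and estimated it for small bars, where it relaxes by diffusion.

Here we show that the same theory makes the flux drift with the current, and that the problem including the drift can be solved exactly.
We obtain the spectrum of the bar for all currents and instanton rates, Eq.~(\ref{bar}).
We then find the low frequency noise of conserved flux in a sample of arbitrary shape, Eq.~(\ref{law}), which is the analogue for noise of van der Pauw's theorem for resistance \cite{vdP}.
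Finally we bound the spectrum from both sides at any frequency and instanton rate, Eq.~(\ref{bound}).
The bounds show that the $I^2$ law must give way to a linear one.
In small samples this happens at about the current needed to lift the signal out of the Johnson noise.

Since the work of ILM, Hall noise has been calculated for spin fluctuations \cite{Timm,Slipko} and measured in ferromagnets \cite{Nabben}.
For gauge theories, neutron scattering \cite{LN} and magnetometry \cite{Khoo} have been proposed as probes, the flux has been treated as a hydrodynamic variable \cite{hydro}, and a composition rule for current noise has been derived \cite{shatter}.
Drift is known to modify carrier, spin and vortex noise \cite{Hill,Li,Zhang}.
We know of no earlier treatment of its effect on gauge field Hall noise, nor of the shape independent results given below.
Two of our tools are standard: the reciprocity argument for four-probe measurements \cite{weight}, and the conformal invariance of steady advection and diffusion in a potential flow \cite{Bazant}.

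We consider one layer and set $\hbar=k_B=e=c=1$.
Spinons ($s$) and holons ($h$) move in internal fields $\vec e$ and $b$, and the holons also feel the physical field $\vec E=-\nabla\varphi$.
The hydrodynamic equations \cite{IL,IK,ILM}, with their thermal sources, are
\begin{equation}
\begin{split}
\vec e&=\rho_s\vec\jmath_s+R_s b\,\hat z\times\vec\jmath_s+\vec\xi_s ,\\
\vec e+\vec E&=\rho_h\vec\jmath_h+R_h b\,\hat z\times\vec\jmath_h+\vec\xi_h .
\end{split}
\label{ohm}
\end{equation}
Here $\rho_{s,h}$ are resistivities, $R_{s,h}$ are Hall coefficients, and $\vec\xi_{s,h}$ are independent white noises of strength $2T\rho_{s,h}$.
Both currents are divergence free.
The internal field has free energy density $\chi b^2/2$ (in the notation of ILM, $1/\chi=f^2\Lambda$), so the laws of Amp\`ere and Faraday read
\begin{equation}
\vec g\equiv\vec\jmath_s+\vec\jmath_h=-\chi\,\hat z\times\nabla b ,
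\qquad
\partial_t b+\nabla\times\vec e=-\gamma b+\eta .
\label{maxwell}
\end{equation}
The last two terms describe instantons, which we take to be independent local events changing the flux by $\pm2\pi$ at a total rate $\nu$ per unit area.
Detailed balance fixes the ratio of the two rates to be $e^{-2\pi\chi b/T}$.
Hence $\gamma=2\pi^2\nu\chi/T$, and the white noise $\eta$ has strength $(2\pi)^2\nu=2\gamma T/\chi$.
No gauge charge crosses the boundary or flows along it as a line current, so $b=0$ there.
This is also the condition used by ILM, whose kernel $K$ is the Dirichlet Green function.

These equations define our model.
They apply at lengths larger than the mean free path and at frequencies well below $T$ and the microscopic relaxation rates.
The temperature and the coefficients are taken to be uniform and independent of $I$.
Like ILM we work to lowest order in the fluctuations, but we make no expansion in $I$.

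We first separate the flux from the charge.
Let $\rho=\rho_s+\rho_h$ and $\vec J=(\rho_h\vec\jmath_h-\rho_s\vec\jmath_s)/\rho$, so that
$\vec\jmath_h=\vec J+\rho_s\vec g/\rho$ and $\vec\jmath_s=-\vec J+\rho_h\vec g/\rho$.
Since $\vec g$ has no normal component at the boundary, $\vec J$ carries the measured currents.
The Hall terms containing $\vec g$ drop out: $b\,\hat z\times\vec g=\chi\nabla b^2/2$ has no curl, and can be absorbed in $\varphi$ without changing any boundary voltage.
The difference of Eqs.~(\ref{ohm}) is then
\begin{equation}
\vec E=\rho\vec J+Rb\,\hat z\times\vec J+\vec\xi ,
\qquad R=R_s+R_h ,\qquad \vec\xi=\vec\xi_h-\vec\xi_s .
\label{charge}
\end{equation}
Adding Eqs.~(\ref{ohm}) with weights $\rho_h/\rho$ and $\rho_s/\rho$ and taking the curl gives
\begin{equation}
\partial_t b=-(\hat L+\gamma)b-\nabla\times\vec\zeta+\eta ,
\qquad
\hat L=-D\nabla^2+\beta\vec J\cdot\nabla ,
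\label{flux}
\end{equation}
where $\vec\zeta=(\rho_h\vec\xi_s+\rho_s\vec\xi_h)/\rho$ and
\begin{equation}
D=\frac{\chi\rho_s\rho_h}{\rho},
\qquad
\beta=\frac{\rho_sR_h-\rho_hR_s}{\rho}.
\end{equation}
Thus the flux moves with velocity $\beta\vec J$.
This term, absent in Ref.~\cite{ILM}, is the counterpart of the Hall drift of an ordinary magnetic field in a conductor \cite{GR}.
It vanishes only if the spinon and holon Hall mobilities happen to be equal, and we assume $\beta\neq0$.

To lowest order in the fluctuations, $\vec J$ may be replaced by the steady current wherever it multiplies $b$.
The source $\vec\zeta$ has strength $2TD/\chi$.
It is uncorrelated with $\vec\xi$, the cross correlator being proportional to $\rho_s\rho_h-\rho_h\rho_s$.
The total source in Eq.~(\ref{flux}) therefore has covariance $(2T/\chi)(\gamma-D\nabla^2)$.
Because $\vec J\cdot\nabla$ is antisymmetric, this equals $(T/\chi)(\hat L+\hat L^\dagger+2\gamma)$.
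It follows that the stationary equal time correlator of $b$ is $(T/\chi)\delta(\vec r-\vec r\,')$ at any current.

We now calculate the Hall voltage.
Take a simply connected sample with four ideal contacts on its edge, numbered counterclockwise.
A fixed current $I$ flows from 1 to 3, and one measures $V=\varphi_2-\varphi_4$.
Let $\vec\jmath\,'=\hat z\times\nabla\psi$ be the flow which a unit current from 2 to 4 would produce.
Its stream function $\psi$ is harmonic, with zero normal derivative on the contacts.
It equals 0 on the two insulating edges next to contact 1 and equals 1 on the other two, so $0\le\psi\le1$.

Multiply the fluctuating part of Eq.~(\ref{charge}) by $\vec\jmath\,'$ and integrate over the sample.
The left side gives $\delta V$.
The term $\rho\,\delta\vec J$ gives zero, because $\vec\jmath\,'$ is the gradient of a function constant on each contact, while $\delta\vec J$ carries no net current through any contact.
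Hence
\begin{equation}
\delta V=RI\int w\,b\,d^2r+\int\vec\jmath\,'\cdot\vec\xi\,d^2r ,
\qquad
w=\frac{\vec J\cdot\nabla\psi}{I}.
\label{dV}
\end{equation}
The second term is the Johnson noise $2Tr_{24}$ of the resistance $r_{24}$ between the voltage contacts.
The first is the gauge field noise, and is uncorrelated with it.
Writing $(f,g)=\int fg\,d^2r$, we find its correlator from Eq.~(\ref{flux}):
\begin{equation}
C(t)=C_0\,e^{-\gamma|t|}\,c(|t|),
\qquad
c(t)=(w,e^{-t\hat L}w),
\qquad
C_0=\frac{TR^2I^2}{\chi}.
\label{C}
\end{equation}
The spectrum is $S(\omega)=\int dt\,e^{i\omega t}C(t)$.
Reversing the current replaces $\hat L$ by $\hat L^\dagger$ and leaves $C$ unchanged, so in the derivations we take $\beta I>0$.
The results are best expressed through a dimensionless current and a resistance,
\begin{equation}
p=\frac{|\beta I|}{2\pi D},
\qquad
\rho_*=\frac{DR^2}{\chi\beta^2}
=\frac{\rho\,\rho_s\rho_h(R_s+R_h)^2}{(\rho_sR_h-\rho_hR_s)^2}.
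\end{equation}
Neither depends on the size of the sample.

Consider first the long bar of ILM, of width $L_y$.
We measure lengths in units of $L_y/\pi$, so that $0<y<\pi$, and define $\tau=L_y^2/\pi^2D$.
Then $\pi w=\partial_x\psi$ is harmonic, with boundary values $m_2(x)$ at $y=0$ and $m_4(x)$ at $y=\pi$.
For point probes these are delta functions.
For the pads of ILM, which average the edge potential over a length $L_x$, they are box functions of unit area.
In both cases $w>0$ and $\int w\,d^2r=1$.
After Fourier transformation in $x$,
\begin{equation}
\pi w(q,y)=\frac{m_2(q)\sinh q(\pi-y)+m_4(q)\sinh qy}{\sinh\pi q}
=\frac{2}{\pi}\sum_{n\ge1}\frac{n}{Q}\,[m_2(q)-(-1)^nm_4(q)]\sin ny ,
\end{equation}
where $Q=n^2+q^2$.
The functions $e^{iqx}\sin ny$ diagonalize $\hat L$, with eigenvalues $(Q+2ipq)/\tau$.
Using $C_0/D=4\pi^2p^2T\rho_*$ we obtain
\begin{equation}
\frac{S(\omega)}{2T\rho_*}=\frac{8p^2}{\pi}\sum_{n\ge1}\int\frac{dq}{2\pi}\,
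\frac{n^2\,|m_2(q)-(-1)^nm_4(q)|^2}{Q^2}\,
\frac{Q+\gamma\tau}{(Q+\gamma\tau)^2+(\omega\tau-2pq)^2}.
\label{bar}
\end{equation}

For facing pads and $\gamma\tau\to\infty$ at fixed $p$, this becomes the Lorentzian $2C_0(w,w)\gamma/(\omega^2+\gamma^2)$.
Here $(w,w)\simeq1/L_xL_y$ for long pads and $\ln(L_y/L_x)/\pi L_y^2$ for short ones.
These are the large sample results of ILM, apart from an overall factor of $2\pi$; our normalization is fixed by equipartition.

For small samples ILM estimated a spectrum varying as $\ln(1/\omega)$ at low frequency and as $\omega^{-2}$ at high frequency.
Eq.~(\ref{bar}) corrects both estimates.
Because $Q\ge1$, the spectrum is finite at $\omega=0$ even when $\gamma=0$.
At high frequency the sum is dominated by odd $n\sim|\omega\tau|^{1/2}$ and may be replaced by an integral.
With $\int_0^\infty dn/(n^4+\Omega^2)=\pi/(2\Omega)^{3/2}$ and $\int|m_2|^2dq/2\pi=L_y/\pi L_x$ this gives
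\begin{equation}
S(\omega)\simeq\frac{2C_0\sqrt{2D}}{L_xL_y^2}\,|\omega|^{-3/2}.
\end{equation}
The exponent $3/2$ is the usual one for diffusion across a sharp boundary \cite{Lax}.

We now turn to samples of arbitrary shape.
Denote by $S_0$ the noise at $\omega=\gamma=0$.
By Eq.~(\ref{C}), $S_0=2C_0(w,u)$, where $u=\hat L^{-1}w$ vanishes on the boundary and obeys
\begin{equation}
-D\nabla^2u+\beta\vec J\cdot\nabla u=\vec J\cdot\nabla\psi/I .
\end{equation}
Since $\vec J$ is the gradient of a harmonic function, a conformal map multiplies all three terms by the same Jacobian and leaves $w\,d^2r$ unchanged.
Thus $S_0$ is conformally invariant at every current.

If the contacts are small, we map the sample onto the strip $0<y<\pi$, sending contacts 1 and 3 to $x=\mp\infty$.
(Contacts at the ends of the long arms of a Hall cross are small in this conformal sense.)
The voltage contacts go to the points $(0,0)$ and $(x_0,\pi)$.
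The map itself is not needed, because $x_0$ is fixed by the dc offset voltage, $\langle V\rangle=\rho Ix_0/\pi$.
Setting $m_2=1$ and $m_4=e^{-iqx_0}$ in Eq.~(\ref{bar}) gives the van der Pauw law for the noise,
\begin{equation}
S_0=2T\rho_*\,F\!\left(\frac{|\beta I|}{2\pi D},\frac{\pi\langle V\rangle}{\rho I}\right),
\qquad
F(p,x_0)=\frac4\pi\sum_{n\ge1}\left[a_n(0)-(-1)^na_n(x_0)\right],
\label{law}
\end{equation}
with
\begin{equation}
a_n(x)=\int\frac{dq}{2\pi}\,K_n(q)\cos qx ,
\qquad
K_n=\frac{4p^2n^2}{Q\,(Q^2+4p^2q^2)} .
\label{K}
\end{equation}
To do the integral put $\kappa=\sqrt{n^2+p^2}$ and $k_\pm=\kappa\pm p$, so that $Q^2+4p^2q^2=(q^2+k_+^2)(q^2+k_-^2)$.
Partial fractions give
\begin{equation}
K_n=\frac{n^2}{2\kappa}\sum_\pm\frac{1}{k_\pm(q^2+k_\pm^2)}-\frac1Q ,
\qquad
a_n(x)=\frac{n^2}{4\kappa}\sum_\pm\frac{e^{-k_\pm|x|}}{k_\pm^2}-\frac{e^{-n|x|}}{2n}.
\label{an}
\end{equation}
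In particular, all samples with zero offset, such as a symmetric cross or a square contacted at its corners, have the same noise:
\begin{equation}
F(p,0)=\frac4\pi\sum_{n\ \rm odd}\left[\frac{n^2+2p^2}{n^2\sqrt{n^2+p^2}}-\frac1n\right]
\simeq
\begin{cases}
\dfrac{21\,\zeta(3)}{4\pi}\,p^2, & p\ll1,\\[2mm]
\pi p-\dfrac2\pi\,(\ln p+2+\gamma_E), & p\gg1,
\end{cases}
\label{F0}
\end{equation}
where $\gamma_E$ is Euler's constant.
For $p\ll1$ the summand is $3p^2/2n^3$, which gives the first limit.
For the second we write it as
\begin{equation}
2a_n(0)=\frac{2p}{n^2}-\frac1n+\left[\frac{2}{\kappa+p}-\frac1\kappa\right]
\label{split}
\end{equation}
and sum over odd $n<M$ with $M\to\infty$.
The first two terms give $\pi^2p/4$ and $-(\ln2M+\gamma_E)/2$.
The bracket varies slowly and gives half its integral, $[\ln(2M/p)-2]/2$.

The positions of the contacts matter little.
For all $p$ and $x_0$,
\begin{equation}
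\tfrac47\,F(p,0)\le F(p,x_0)\le F(p,0).
\label{47}
\end{equation}
To prove the upper bound put $k^2=q^2+2ipq$, so that $q^2K_n={\rm Re}\,[k^2/(n^2+k^2)]-q^2/Q$.
The partial fraction expansion of $1/\sinh$ then gives
\begin{equation}
\sum_{n\ge1}(-1)^{n+1}K_n=\frac1{2q^2}\left[\frac{\pi q}{\sinh\pi q}-{\rm Re}\,\frac{\pi k}{\sinh\pi k}\right].
\end{equation}
This is nonnegative, because $\sinh(\pi k)/\pi k=\prod_n(1+k^2/n^2)$ and $|1+k^2/n^2|\ge1+q^2/n^2$.
Its cosine transform, which is the $x_0$ dependent part of $F$, is therefore largest at $x_0=0$.

That part of $F$ is also nonnegative, since it is the cross term between the positive contributions of the two probes to $w$, and $\hat L^{-1}$ has a positive kernel.
Hence $F(p,x_0)\ge(4/\pi)\sum_na_n(0)$.
The substitution $q\to nq$ in Eq.~(\ref{K}) shows that $n^3a_n(0)$ increases with $n$.
Thus $a_{2n}(0)\ge a_n(0)/8$, and the odd terms make up at most $7/8$ of the sum.
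This gives $F(p,0)\le(7/\pi)\sum_na_n(0)$ and proves the lower bound, which is approached as $p\to0$ and $x_0\to\infty$.

We next restore the frequency and the instantons, and allow contacts of any size.
For a sample of area $\mathcal A$ we shall show that
\begin{equation}
S_0-\frac{T\rho_*\mathcal A}{2D}\sqrt{\omega^2+\gamma^2}
\;\le\;S(\omega)\;\le\;S_0\;\le\;G\,\frac{TR^2}{\chi|\beta|}\,|I| .
\label{bound}
\end{equation}
Here $G=\int w\,d^2r$ is the geometrical factor which multiplies the Hall voltage in a uniform field; it is 1 for small contacts.
Note that the correction on the left does not grow with the current.

The proof uses the fact that $w>0$ for any contacts.
Suppose $w$ vanished at an interior point.
Since $Iw=(\hat z\times\vec J)\cdot\vec\jmath\,'$, some nonzero superposition of $\vec J$ and $\vec\jmath\,'$ would have a stagnation point there.
Its potential, measured from that point, would have at least four sectors of alternating sign around it.
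By the maximum principle each sector is joined, through a region of its own sign, to a contact of that sign.
Paths of opposite sign cannot cross, so the four contacts would alternate in sign.
A net current would then flow across the zero equipotential between the pair $(1,3)$ and the pair $(2,4)$.
This is impossible, because neither flow injects any net current into the pair $(1,3)$.
So $w$ has no interior zeros, and being positive for small contacts it is positive for all by continuity.

Because $e^{-t\hat L}$ preserves positivity, we now have $c(t)\ge0$.
Let $\bar u=(\hat L^\dagger)^{-1}w$.
Both $u$ and $\bar u$ are nonnegative, and
\begin{equation}
S_0=C_0\,(w,u+\bar u),
\qquad
\int_0^\infty t\,c(t)\,dt=(\bar u,u).
\label{moments}
\end{equation}
The inequality $0\le1-e^{-\gamma t}\cos\omega t\le t\sqrt{\omega^2+\gamma^2}$ then gives
\begin{equation}
0\le S_0-S(\omega)\le2C_0\sqrt{\omega^2+\gamma^2}\,(\bar u,u).
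\label{deficit}
\end{equation}
It remains to bound $u$ and $\bar u$.
Since $\psi$ is harmonic, $\hat L\psi=\hat L^\dagger(1-\psi)=\beta Iw$.
The functions $\psi-\beta Iu$ and $1-\psi-\beta I\bar u$ are therefore annihilated by $\hat L$ and $\hat L^\dagger$ respectively.
They are nonnegative on the boundary, and so by the maximum principle everywhere.
Thus
\begin{equation}
u+\bar u\le\frac1{\beta I},
\qquad
u\bar u\le\frac{\psi(1-\psi)}{\beta^2I^2}\le\frac1{4\beta^2I^2}.
\end{equation}
Substitution in Eqs.~(\ref{moments}) and (\ref{deficit}) yields Eq.~(\ref{bound}).

For small contacts the last bound in Eq.~(\ref{bound}) is reached at large current.
Indeed, Eq.~(\ref{an}) gives $a_n(x_0)/p\to1/n^2$ as $p\to\infty$, while $|a_n(x_0)|\le a_n(0)<p/n^2$ by Eqs.~(\ref{K}) and (\ref{split}).
The limit may therefore be taken term by term, and $F/p\to\pi$ for every $x_0$.
The first two inequalities in Eq.~(\ref{bound}) now imply
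\begin{equation}
\lim_{|I|\to\infty}\frac{S(\omega)}{|I|}=\frac{TR^2}{\chi|\beta|}
\label{linear}
\end{equation}
for any shape, area, frequency and instanton rate.
This law has a simple meaning, similar to that of flux flow noise in superconductors \cite{vanGurp}.
Along a streamline $\psi$ rises from 0 to 1, so by Eq.~(\ref{dV}) a unit of flux swept through the sample produces a voltage pulse of area $R/\beta$, whatever its path.
An area $|\beta I|$ is swept through per unit time, and the variance of the flux per unit area is $T/\chi$.

The instanton rate can be isolated by comparing two samples of the same shape which carry the same total current.
Enlarging a sample and its contacts by a factor $\lambda$ divides both $\hat L$ and $w$ by $\lambda^2$, so $c_\lambda(t)=\lambda^{-2}c_1(t/\lambda^2)$.
Eq.~(\ref{C}) then gives
\begin{equation}
\frac{\lambda^2\,C_\lambda(\lambda^2t)}{C_1(t)}=e^{-(\lambda^2-1)\gamma|t|}.
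\label{gamma}
\end{equation}
The shape, the current and all other material parameters have cancelled.
Similarly $S_\lambda(0)=2C_0\int_0^\infty e^{-\lambda^2\gamma t}c_1(t)\,dt$.
The low frequency noise is thus independent of size if the flux is conserved, and decreases strictly with size if it is not.

We now estimate the effect in a high $T_c$ film.
For $N$ independent layers in parallel the spectrum is $1/N$ times that of one layer carrying $I/N$.
The Johnson noise is reduced by the same factor, so for conserved flux the ratio of the two is $\rho_*F/r_{24}$, with single layer resistances.
The values of ILM, $\chi\sim500\,{\rm K}\times(4\,\text{\AA})^2$ and $D\sim10^{-2}\,{\rm cm^2/s}$, give $D/\chi\sim400\,\Omega$.
The separate Hall coefficients are not known.
For orientation we take $|\beta|\sim|R|\sim1/n_0e$ with $n_0=10^{14}\,{\rm cm^{-2}}$.
Then $\rho_*\sim400\,\Omega$, and $p=1$ corresponds to about $1\,\mu$A per layer.

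Consider a cross with $1\,\mu$m arms, $\rho\approx2\,{\rm k}\Omega$ and $r_{24}\approx3\rho$.
At $p=10$ Eq.~(\ref{F0}) gives $F\approx28$, so the gauge field noise is about twice the Johnson noise.
The $I^2$ law would overestimate it by a factor of seven.
For $N=20$ and a thermal boundary resistance of $10^{-3}\,{\rm K\,cm^2/W}$ \cite{Nahum}, this current heats the film by less than 1 K.
ILM placed $\gamma$ between about $10^5$ and $10^9\,{\rm s^{-1}}$.
At the lower end, Eq.~(\ref{bound}) shows that instantons change this signal by less than one percent.
At the upper end they suppress it strongly, and a smaller sample is needed.
Ordinary resistance fluctuations are a separate background, which we have not calculated.

ILM also discussed the half-filled Landau level, to which our results do not apply as they stand.
There the Chern-Simons flux is tied to the electron density \cite{HLR} and cannot leave through an insulating edge, so the condition $b=0$ must be replaced.

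In summary, the current used to detect an internal magnetic field also transports it.
Within the spinon-holon hydrodynamics, the low frequency Hall noise of conserved flux is given by Eq.~(\ref{law}) in every simply connected sample with small contacts.
It involves only two constants beyond dc measurements: a resistance $\rho_*$ and a current $2\pi D/|\beta|$.
Instantons reduce the noise by an amount which stays bounded as the current grows, so the linear law (\ref{linear}) holds in their presence, and their rate is given by Eq.~(\ref{gamma}).

\end{document}
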